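\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{descentsagain}{Theorem~\ref{thm:descents}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PD}{PD}

\title{Supports of fireworks Grothendieck polynomials by counting ascents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chou and Setiabrata's formula for the support of the Grothendieck polynomial $\mathfrak G_w$ of a fireworks permutation. To obtain a pipe dream of weight $\gamma$, we choose a reduced pipe dream whose weight is lexicographically largest among those bounded by $\gamma$, and we add redundant crosses to it. A count of the ascents of $w$ shows that there is enough room to do so. The construction applies to every permutation.
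\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomials $\mathfrak G_w$ of Lascoux and Sch\"utzenberger \cite{ls82} are representatives for the $K$-classes of Schubert varieties in the flag variety. The lowest degree part of $\mathfrak G_w$ is the Schubert polynomial $\mathfrak S_w$, whose support was determined by Fink--M\'esz\'aros--St.\ Dizier \cite{fms18}. Conjectures of M\'esz\'aros--Setiabrata--St.\ Dizier \cite{mss25} describe how the support of $\mathfrak G_w$ is built from its lowest and highest degree parts.

The description is especially clean for \emph{fireworks} permutations. For these, the highest degree part involves only the monomial $\mathbf x^{\wt(\overline{D(w)})}$, where $\overline{D(w)}$ is the upwards closure of the Rothe diagram \cite{mss25}. Chou and Setiabrata proved that all intermediate monomials occur, and the purpose of this paper is to give a short proof of their theorem. We compare vectors componentwise and write $[\alpha,\beta]=\{\gamma\in\ZZ^n\colon\alpha\leq\gamma\leq\beta\}$.

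\begin{thm}[{\cite[Thm 1.1]{cs25}}]
\label{thm:main}
Every fireworks permutation $w\in S_n$ satisfies
\[
\supp(\mathfrak G_w)=\bigcup_{\alpha\in\supp(\mathfrak S_w)}[\alpha,\wt(\overline{D(w)})].
\]
Consequently, whenever $\mathbf x^\beta$ appears in $\mathfrak G_w$ and $x_i\mathbf x^\beta$ divides $\mathbf x^{\wt(\overline{D(w)})}$, the monomial $x_i\mathbf x^\beta$ appears as well.
\end{thm}

We know of two earlier proofs. The original one \cite{cs25} (see also \cite{csy26}) adds a cross to a chosen row of a possibly nonreduced pipe dream. It rests on three lemmas about configurations of pipes and splits into three cases, two of which are recursive. It may remove crosses from lower rows, so it has to be iterated. More recently, Nguyen-Dang and Wang \cite[Cor 5.14]{ndw26} proved the support conjectures of \cite{mss25} for all permutations, using Chern classes on Bott--Samelson towers and the theory of volume polynomials. Their much more general result, combined with the description of the highest degree part in \cite{mss25}, also gives Theorem~\ref{thm:main}.

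Our proof replaces the case analysis and recursions of \cite{cs25} by one extremal choice. For $w\in S_n$, define $d(w)\in\ZZ^n$ by
\[
d(w)_a=\#\{k\colon a\leq k<n\textup{ and }w(k)>w(k+1)\}.
\]
When $w$ is fireworks, it is easy to see that $d(w)$ equals $\wt(\overline{D(w)})$ and bounds the support of $\mathfrak G_w$ (Proposition~\ref{prop:fireworks}). The substance of Theorem~\ref{thm:main} is therefore the following statement, which needs no hypothesis on $w$.

\begin{thm}
\label{thm:descents}
Let $w\in S_n$ be any permutation. Then $[\alpha,d(w)]\subseteq\supp(\mathfrak G_w)$ for every $\alpha\in\supp(\mathfrak S_w)$.
\end{thm}

To reach a weight $\gamma$, we take a reduced pipe dream whose crosses are as high as the bound $\gamma$ permits. In a row which falls short of $\gamma$, the two pipes of each bump tile have either crossed already or never cross. Bumps of the first kind can be turned into crosses freely. The key observation (Lemma~\ref{lem:ascents}) is that bumps of the second kind inject into the ascents of $w$.

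The two local moves we use are well known. Bumps whose pipes have already crossed are the \emph{absorbable} tiles of Knutson and Miller \cite{km04}. Exchanging a crossing with a bump of the same two pipes is a flip in their subword complex, and it generalizes the chute and ladder moves of Bergeron and Billey \cite{bb93}. Versions of both moves appear in \cite{cs25}. Configurations which are extremal for flips, with no bound on the weight, are the greedy arrangements of Pilaud and Pocchiola \cite{pp12}. To our knowledge, the new ingredients are the extremal choice subject to the bound $\gamma$ and the count of ascents. The only outside result we use is the pipe dream formula, Theorem~\ref{thm:pd}.

\section{Background}

\subsection*{Pipe dreams and Grothendieck polynomials}
For $w\in S_n$, let $\ell(w)$ be the number of inversions. An index $k\in[n-1]$ is a \emph{descent} of $w$ if $w(k)>w(k+1)$, and an \emph{ascent} otherwise. The \emph{Grothendieck polynomials} are determined by $\mathfrak G_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ together with
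\[
\mathfrak G_{ws_k}=\partial_k\big((1-x_{k+1})\mathfrak G_w\big)\qquad\textup{for each descent $k$ of $w$},
\]
where $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$. The \emph{Schubert polynomial} $\mathfrak S_w$ is the degree $\ell(w)$ part of $\mathfrak G_w$. We write $\supp(f)$ for the set of exponent vectors of the monomials appearing in $f$.

A \emph{pipe dream} $P$ assigns a \emph{cross} tile or a \emph{bump} tile to each position $(i,j)$ with $i,j\geq1$ and $i+j\leq n$, in matrix coordinates. Each position with $i+j=n+1$ holds a fixed elbow joining its top edge to its left edge, which we do not count as a tile. We read tiles row by row from the top, and from right to left within a row; the words \emph{before} and \emph{after} refer to this order.

Pipe $p\in[n]$ starts at the top of column $p$ and travels down and to the left. Two pipes enter each tile, one from the top and one from the right.
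\begin{itemize}
\item At a bump they turn: the pipe from the top goes left, and the pipe from the right goes down.
\item At a cross they go straight, and we say that they \emph{cross} there, unless they have crossed before. In that case they turn as at a bump, and the cross is called \emph{inactive}.
\end{itemize}
Thus two pipes cross at most once. Following \cite{cs25}, we call the pipe leaving a tile through its bottom edge \emph{primary}, and the pipe leaving through its left edge \emph{secondary}.

We write $P\in\PD(w)$ if pipe $w(i)$ exits at the left end of row $i$ for every $i$. We call $P$ \emph{reduced} if it has no inactive cross. The \emph{weight} $\wt(P)\in\ZZ^n$ lists the number of crosses in each row, and $|P|$ is the total number of crosses.

\begin{thm}[{\cite[Thm 2.3]{fk94}, \cite[Cor 5.4]{km04}}]
\label{thm:pd}
For every $w\in S_n$,
\[
\mathfrak G_w=\sum_{P\in\PD(w)}(-1)^{|P|-\ell(w)}\mathbf x^{\wt(P)}
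\qquad\textup{and}\qquad
\mathfrak S_w=\sum_{\substack{P\in\PD(w)\\ P\textup{ reduced}}}\mathbf x^{\wt(P)}.
\]
\end{thm}

Pipe dreams of equal weight have the same sign, so $\supp(\mathfrak G_w)=\{\wt(P)\colon P\in\PD(w)\}$.

\subsection*{The relative position of two pipes}
The following lemma collects the standard facts that we need.

\begin{lem}
\label{lem:order}
Let $P\in\PD(w)$. Two pipes cross if and only if their labels appear in decreasing order in $w(1)\cdots w(n)$. In particular, $P$ is reduced if and only if $|P|=\ell(w)$. If a tile $T$ has secondary pipe $p$ and primary pipe $q$, then:
\begin{enumerate}
\item $p>q$ if and only if $p$ and $q$ cross at or before $T$;
\item $w^{-1}(p)<w^{-1}(q)$ if and only if $p$ and $q$ do not cross after $T$.
\end{enumerate}
\end{lem}

\begin{proof}
While reading the tiles, keep track of the string of labels along the frontier of the region already read. It starts as $1\,2\cdots n$ and ends as $w(1)\cdots w(n)$. The tile at $(i,j)$ involves the entries in positions $i+j-1$ and $i+j$, and it swaps them exactly when its two pipes cross there. So any two labels are in increasing order until their pipes cross, and in decreasing order from then on. Just after $T$ is read, $p$ immediately precedes $q$. All the claims follow.
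\end{proof}

\begin{defn}
A bump $T$ is \emph{absorbable} if its two pipes cross before $T$, \emph{pending} if they cross after $T$, and \emph{blocked} if they never cross.
\end{defn}

\begin{lem}[cf.\ \cite{km04}]
\label{lem:absorb}
Let $P\in\PD(w)$. Changing any set of absorbable bumps into crosses gives an element of $\PD(w)$. Changing all inactive crosses into bumps gives a reduced element of $\PD(w)$.
\end{lem}

\begin{proof}
Two pipes which have already crossed turn at any tile they share, whatever its type. By induction along the reading order, neither change alters the route of any pipe.
\end{proof}

\subsection*{Fireworks permutations and their diagrams}
Cut the string $w(1)\cdots w(n)$ into maximal decreasing runs. The permutation $w$ is \emph{fireworks} if the first entries of the runs increase from left to right. In that case the first entry of a run exceeds every entry to its left, so
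\begin{equation}
\label{eqn:fireworks}
\textup{if $w(i)>w(j)$ for some $i<j$, then $j-1$ is a descent of $w$.}
\end{equation}

The \emph{Rothe diagram} $D(w)$ consists of the boxes $(i,w(j))$ with $i<j$ and $w(i)>w(j)$. Its \emph{upwards closure} $\overline{D(w)}$ consists of the boxes of $[n]\times[n]$ lying weakly above a box of $D(w)$ in the same column. The vector $\wt(\overline{D(w)})$ lists the number of such boxes in each row.

The next proposition is known \cite{mss25,cs25}. For completeness we include its proof, which follows \cite[\S2]{cs25}.

\begin{prop}
\label{prop:fireworks}
If $w$ is fireworks, then $\wt(\overline{D(w)})=d(w)$, and $\wt(P)\leq d(w)$ for all $P\in\PD(w)$.
\end{prop}

\begin{proof}
By~\eqref{eqn:fireworks}, column $w(j)$ of $D(w)$ is empty unless $j-1$ is a descent, in which case its lowest box is in row $j-1$. Hence row $a$ of $\overline{D(w)}$ has one box for each descent $k\geq a$.

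Now take a cross in row $a$ of $P$, with secondary pipe $w(i)$ and primary pipe $w(j)$. These pipes cross at or before this tile, so $w(i)>w(j)$ and $i<j$ by Lemma~\ref{lem:order}. By~\eqref{eqn:fireworks}, $j-1$ is a descent. Also $j-1\geq a$, since the primary pipe continues into row $a+1$. Different tiles of row $a$ have different primary pipes, so $\wt(P)_a\leq d(w)_a$.
\end{proof}

\section{Pipe dreams of prescribed weight}

We now prove Theorems~\ref{thm:descents} and~\ref{thm:main}. We need one lemma about pending bumps and one about blocked bumps. The first is the usual flip.

\begin{lem}
\label{lem:flip}
Suppose that $P\in\PD(w)$ is reduced and has a pending bump in row $a$. Then there is a reduced $P'\in\PD(w)$ with $\wt(P')=\wt(P)+\mathbf e_a-\mathbf e_b$ for some $b>a$.
\end{lem}

\begin{proof}
Let $T$ be the bump, and let $T'$ be the later tile at which its pipes cross. The primary pipe of $T$ leaves row $a$ at $T$, so $T'$ lies in a row $b>a$. Form $P'$ by making $T$ a cross and $T'$ a bump.

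Trace curves in $P'$, going straight through every cross. They are the pipes of $P$, except that the two pipes of $T$ trade their segments between $T$ and $T'$. So curve $w(i)$ exits in row $i$ for every $i$. Each of the $\ell(w)$ inversions of $w$ forces a pair of curves to intersect, and $P'$ has only $\ell(w)$ crosses, so no pair intersects twice. Hence these curves are the pipes of $P'$, and $P'$ is a reduced element of $\PD(w)$.
\end{proof}

\begin{lem}
\label{lem:ascents}
Suppose that $P\in\PD(w)$ is reduced and has no pending bump in row $a$. Then at least $d(w)_a$ tiles of row $a$ are crosses or absorbable bumps.
\end{lem}

\begin{proof}
Let $T_1,\dots,T_{n-a}$ be the tiles of row $a$, from left to right. Put $r_0=a$, and let $r_j$ be the exit row of the pipe which enters $T_j$ from the right. Then $T_j$ is entered from the right by pipe $w(r_j)$, and its secondary pipe is $w(r_{j-1})$.

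If $T_j$ is a cross, these are the same pipe, so $r_{j-1}=r_j$. If $T_j$ is a bump, then $w(r_j)$ is its primary pipe. As $T_j$ is not pending, Lemma~\ref{lem:order}(2) gives $r_{j-1}<r_j$. Therefore
\[
a=r_0\leq r_1\leq\dots\leq r_{n-a}\leq n.
\]
If $T_j$ is blocked, then Lemma~\ref{lem:order}(1) also gives $w(r_{j-1})<w(r_j)$, so $w$ has an ascent $k$ with $r_{j-1}\leq k<r_j$. These ranges are disjoint for different $j$. Hence the number of blocked bumps in row $a$ is at most the number of ascents $k\geq a$, which is $n-a-d(w)_a$. The remaining tiles, at least $d(w)_a$ in number, are crosses or absorbable bumps.
\end{proof}

\begin{descentsagain}
Let $w\in S_n$ be any permutation. Then $[\alpha,d(w)]\subseteq\supp(\mathfrak G_w)$ for every $\alpha\in\supp(\mathfrak S_w)$.
\end{descentsagain}

\begin{proof}
Let $\gamma\in[\alpha,d(w)]$. By Theorem~\ref{thm:pd}, there are reduced pipe dreams $P\in\PD(w)$ with $\wt(P)\leq\gamma$. Among them, choose one for which $\wt(P)$ is lexicographically largest.

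Let $a$ be a row with $\wt(P)_a<\gamma_a$. This row has no pending bump, since otherwise Lemma~\ref{lem:flip} would give a lexicographically larger weight which is still at most $\gamma$. By Lemma~\ref{lem:ascents}, row $a$ therefore has at least
\[
d(w)_a-\wt(P)_a\geq\gamma_a-\wt(P)_a
\]
absorbable bumps. In every such row, change exactly $\gamma_a-\wt(P)_a$ of them into crosses. The result has weight $\gamma$, and it lies in $\PD(w)$ by Lemma~\ref{lem:absorb}. Thus $\gamma\in\supp(\mathfrak G_w)$.
\end{proof}

\begin{exa}
Let $w=14253$, so that $d(w)=(2,2,1,1,0)$, and let $\gamma=(1,2,1,1,0)$. Below, $+$ denotes a cross, and $\mathsf a$, $\mathsf p$, $\mathsf b$ denote absorbable, pending and blocked bumps.
\[
\begin{array}{cccc}
\mathsf b&\mathsf b&\mathsf p&\mathsf b\\
+&+&\mathsf b&\\
\mathsf b&\mathsf p&&\\
+&&&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{cccc}
\mathsf b&\mathsf p&+&\mathsf b\\
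+&\mathsf b&+&\\
\mathsf b&\mathsf a&&\\
\mathsf a&&&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{cccc}
\mathsf b&\mathsf p&+&\mathsf b\\
+&\mathsf b&+&\\
\mathsf b&+&&\\
+&&&
\end{array}
\]
The pipe dream on the left is reduced, with weight $(0,2,0,1,0)\leq\gamma$. Its first row falls short of $\gamma$ but has no absorbable bump. Flipping the cross at $(2,2)$ to $(1,3)$, and then the cross at $(4,1)$ to $(2,3)$, gives the extremal pipe dream in the middle. Now only rows $3$ and $4$ fall short, and filling their absorbable bumps gives weight $\gamma$.
\end{exa}

\begin{mainagain}
Every fireworks permutation $w\in S_n$ satisfies
\[
\supp(\mathfrak G_w)=\bigcup_{\alpha\in\supp(\mathfrak S_w)}[\alpha,\wt(\overline{D(w)})].
\]
Consequently, whenever $\mathbf x^\beta$ appears in $\mathfrak G_w$ and $x_i\mathbf x^\beta$ divides $\mathbf x^{\wt(\overline{D(w)})}$, the monomial $x_i\mathbf x^\beta$ appears as well.
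\end{mainagain}

\begin{proof}
By Proposition~\ref{prop:fireworks} we have $\wt(\overline{D(w)})=d(w)$, so the inclusion $\supseteq$ is Theorem~\ref{thm:descents}.

Conversely, let $\beta\in\supp(\mathfrak G_w)$, say $\beta=\wt(P)$ with $P\in\PD(w)$. Then $\beta\leq d(w)$ by Proposition~\ref{prop:fireworks}. By Lemma~\ref{lem:absorb}, changing the inactive crosses of $P$ into bumps gives a reduced element of $\PD(w)$. Its weight $\alpha$ lies in $\supp(\mathfrak S_w)$ and satisfies $\alpha\leq\beta$. Thus $\beta\in[\alpha,d(w)]$, which proves the formula. If moreover $\beta+\mathbf e_i\leq d(w)$, then $\beta+\mathbf e_i$ lies in the same interval, and hence in $\supp(\mathfrak G_w)$.
\end{proof}

\begin{rem}
The fireworks hypothesis enters only through Proposition~\ref{prop:fireworks}. For other permutations, Theorem~\ref{thm:descents} still produces monomials but need not produce all of them. For example, $w=12534$ has $d(w)=(1,1,1,0,0)$, and $\mathfrak S_w$ is the sum of all quadratic monomials in $x_1,x_2,x_3$. The theorem shows that $x_1x_2x_3$ appears in $\mathfrak G_w$, but says nothing about multiples of $x_1^2$.
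\end{rem}

\end{document}
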